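# Uniqueness for low-regularity McKean–Vlasov dynamics via regularization by common noise

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove that a spatially correlated common noise of arbitrarily small intensity restores uniqueness for McKean–Vlasov martingale problems on the torus, in every dimension, and we locate the threshold for this effect. Let the noise have Cameron–Martin space $\mathsf H^s$, and let the drift be bounded, merely measurable in space and $\theta$-Hölder in the measure. Uniqueness holds if $s(1-\theta)<1$ and can fail if $s(1-\theta)>1$. A suitable noise thus handles every bounded measurable drift in dimension one, and exactly the exponents $\theta>1-2/d$ in dimension $d\ge2$. The diffusion coefficients may also depend on the measure in a Hölder-continuous way. As a consequence, the particle approximations converge. The proof rests on a coupling which uses the common noise to create a multiplicative noise in the difference of two solutions.

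## INTRODUCTION

Consider on the torus $\mathbb T^d$ the particle system

$$\mathrm dX^i_t=b_t(X^i_t,\mu^n_t)\,\mathrm dt+\sigma_t(X^i_t,\mu^n_t)\,\mathrm dB^i_t+\bar\sigma_t(X^i_t,\mu^n_t)\,\mathrm dZ_t+\varepsilon\,\mathrm dW_t(X^i_t),\qquad \mu^n_t=\frac1n\sum_{i=1}^n\delta_{X^i_t}.\tag{1}$$

The Brownian motions $B^i$ are idiosyncratic. The Brownian motion $Z$ and the Brownian vector field $W$ are shared by all particles. As $n\to\infty$, the flow $\mu^n$ should converge to the solution of a martingale problem on the space of probability measures.

For $\varepsilon=0$ and on $\mathbb R^d$, Crowell [7], building on [5, 6], solves this martingale problem under weak hypotheses: $\sigma$ is elliptic, $\sigma$ and $\bar\sigma$ are Hölder-continuous, and $b$ is bounded and continuous under $\mathbb L^1$-convergence of densities. His solutions are cluster points of particle approximations, and uniqueness is not addressed. Under such hypotheses alone it is false, because the idiosyncratic noise does not prevent Peano-type branching in the measure variable. Since only the common noise remains random in the limit, the natural question is whether it can prevent this branching.

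We answer this question. Let $W$ have Cameron–Martin space $\mathsf H^s$ with $s>d/2$, and let $b$ be bounded and $\theta$-Hölder in the measure, with no regularity in $x$. Theorem 1.4 shows that *the martingale problem has at most one solution if $s(1-\theta)<1$*, for every $\varepsilon>0$. Theorem 1.6 shows that *it can have two solutions if $s(1-\theta)>1$*. For $d=1$ and $s<1$, we may take $\theta=0$, so that only measurability of $b$ is needed. For $d=2$, every $\theta>0$ is covered by some noise.

The general uniqueness theorem of Hammersley, Šiška and Szpruch [12] requires a drift that is Lipschitz in total variation. Marx [18] goes below this with an infinite-dimensional common noise, in dimension one and in exchange for spatial regularity of $b$. Our drifts need not lie in the Cameron–Martin space, so Girsanov's theorem is not available. Section 6 discusses earlier work further.

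**Organization**

Section 1 contains the setup and the results. Section 2 develops regularity estimates. Uniqueness is proved in Section 3 and non-uniqueness in Section 4. Sections 5 and 6 give examples and a discussion. Appendix A states the two SPDE theorems that we quote.

**Notation**

- $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ carries normalized Lebesgue measure, and $\hat f(k)$ are Fourier coefficients.
- $\mathbf M_1^+$ is the compact space of probability measures on $\mathbb T^d$, with the Kantorovich–Rubinstein distance $\mathsf d_{\mathbb W_1}$. We write $\mu[\phi]=\int\phi\,\mathrm d\mu$ and identify measures with their densities.
- With $J=(1-\Delta)^{1/2}$, we set $\mathsf H^\gamma_p=J^{-\gamma}\mathbb L^p$ and $\mathsf H^\gamma=\mathsf H_2^\gamma$. The norms of $\mathbb L^2$ and $\mathsf H^{-1}$ are $\|\cdot\|$ and $\|\cdot\|_{-1}$. The Hilbert–Schmidt norm of operators into $\mathsf H^{-1}$ is $\|\cdot\|_{\rm HS}$.
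- Repeated spatial indices are summed. The constant $c$ may vary between occurrences.

## 1 PROBABILISTIC SETUP

### 1.1 The particle systems

Fix $T<\infty$, $\varepsilon>0$ and $s>d/2$. Let $(e_k)_{k\in\mathbb N}$ be an orthonormal basis of $\mathsf H^s(\mathbb T^d;\mathbb R^d)$, and set $W_t(x)=\sum_ke_k(x)W^k_t$ with independent Brownian motions $W^k$. This is a noise of Kraichnan type [13], with covariance

$$\varepsilon^2\sum_ke_k(x)e_k(y)^{\mathsf T}=\sum_{l\in\mathbb Z^d}q_l\,e^{\mathrm il\cdot(x-y)}I,\qquad q_l=\varepsilon^2(1+|l|^2)^{-s}.\tag{1.1}$$

Fix $0<\alpha<\min\{1,s-d/2\}$, as small as we like. By (1.1), the map $x\mapsto(e_k(x))_k$ is $\alpha$-Hölder with values in $\ell^2$.

**Assumption 1.1** | The initial positions are i.i.d. with a strictly positive density $\nu\in\mathbf C^\alpha(\mathbb T^d)$.

**Assumption 1.2** | The drift $b:[0,T]\times\mathbb T^d\times\mathbf M_1^+\to\mathbb R^d$ is bounded and Borel. For some $\theta\in[0,1]$, all $t$ and all probability densities $\rho,\rho'\in\mathbb L^2$,

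$$\|b_t(\cdot,\rho)-b_t(\cdot,\rho')\|\le K\|\rho-\rho'\|^\theta.\tag{1.2}$$

For $\theta=0$, (1.2) is no restriction. For $\theta>0$, it follows from $\theta$-Hölder continuity in total variation, uniformly in $(t,x)$.

**Assumption 1.3** | The coefficients $\sigma$ and $\bar\sigma$ are bounded and Borel, and $A:=\sigma\sigma^{\mathsf T}\ge\kappa I$ with $\kappa>0$. For some $\beta\in(0,1]$,

$$|\sigma_t(x,\mu)-\sigma_t(x',\mu')|+|\bar\sigma_t(x,\mu)-\bar\sigma_t(x',\mu')|\le K\big(|x-x'|^\alpha+\mathsf d_{\mathbb W_1}(\mu,\mu')^\beta\big).$$

All Brownian motions in (1) are independent, and (1) is well posed in law by [22, Thm. 7.2.1]. Following [7], we also use the smoothed drift

$$b^\delta_t(\cdot,\mu):=h_\delta*b_t(\cdot,h_\delta*\mu),$$

where $h_\delta$ is a smooth probability density supported in the ball of radius $\delta$. We write $\mathbf P^{n,\delta}$ for the law of $\mu^n$ when $b^\delta$ replaces $b$ in (1), with $b^0:=b$.

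### 1.2 The measure flow

We collect the common noises and their coefficients as $\mathbf Z=(Z,W^1,W^2,\dots)$ and $\Sigma=(\bar\sigma,\varepsilon e_1,\varepsilon e_2,\dots)$, and set $a=\frac12(A+\Sigma\Sigma^{\mathsf T})$. Let $\Lambda$ be the canonical process on $\Omega=\mathbf C([0,T];\mathbf M_1^+)$.

A probability measure on $\Omega$ *solves* $\mathrm{MP}(b)$ if $\Lambda_0=\nu$ and, for every $\phi\in\mathbf C^\infty(\mathbb T^d)$,

$$\Lambda_t[\phi]-\nu[\phi]-\int_0^t\Lambda_u\big[b_u(\Lambda_u)\cdot\nabla\phi+a_u(\Lambda_u):\nabla^2\phi\big]\,\mathrm du\tag{1.3}$$

is a martingale with quadratic variation $\int_0^t|\Lambda_u[\Sigma_u(\Lambda_u)^{\mathsf T}\nabla\phi]|_{\ell^2}^2\,\mathrm du$. This is the martingale problem of [7], with $\Sigma$ in place of $\bar\sigma$.

By martingale representation [8, Thm. 8.2], its solutions are exactly the laws of weak solutions of

$$\mathrm d\Lambda_t=\mathscr L_t(\Lambda_t)\Lambda_t\,\mathrm dt+\mathscr G_t(\Lambda_t)\Lambda_t\,\mathrm d\mathbf Z_t,\qquad\Lambda_0=\nu,\tag{1.4}$$

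where $\mathscr Lf=\partial_{ij}(a^{ij}f)-\operatorname{div}(bf)$ and $\mathscr Gf=(-\operatorname{div}(\Sigma_kf))_k$.

### 1.3 Main results

**Theorem 1.4** | *Impose Assumptions 1.1–1.3, and suppose that*

$$s(1-\theta)<1\qquad\text{and}\qquad\beta>\max\Big\{\frac12,\frac s{s+1}\Big\}.\tag{1.5}$$

*Then $\mathrm{MP}(b)$ has at most one solution. Moreover, all weak solutions $(\Lambda,\mathbf Z)$ of (1.4) have the same joint law.*

For existence we need the following property. It is automatic if $\theta>0$, and it follows from the continuity condition in [7].

(C) For each $t$, the map $\rho\mapsto b_t(\cdot,\rho)\in\mathbb L^2$ is continuous on the probability densities in $\mathbb L^2$.

**Theorem 1.5** | *Under the hypotheses of Theorem 1.4 and (C), $\mathrm{MP}(b)$ has exactly one solution $\mathbf P$. In the narrow topology,*

$$\lim_{\delta\to0}\lim_{n\to\infty}\mathbf P^{n,\delta}=\mathbf P,$$

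*and both limits exist. If each $b_t$ is continuous on $\mathbb T^d\times\mathbf M_1^+$, then also $\mathbf P^{n,0}\to\mathbf P$.*

**Theorem 1.6** | *Let $\theta\in[0,1)$ and $s(1-\theta)>1$. Take $\nu=1$, $\sigma=I$ and $\bar\sigma=0$. There is a continuous drift $b:\mathbb T^d\times\mathbf M_1^+\to\mathbb R^d$ with*

$$\sup_x|b(x,\mu)-b(x,\mu')|\le K\|\mu-\mu'\|_{\rm TV}^\theta\tag{1.6}$$

*for which $\mathrm{MP}(b)$ has at least two solutions.*

Since $s$ ranges over $(d/2,\infty)$, Theorems 1.4 and 1.6 give the following.

**Corollary 1.7** | *Let $\nu=1$, $\sigma=I$, $\bar\sigma=0$ and $\theta\in[0,1]$. There is an $s>d/2$ for which uniqueness holds for all drifts satisfying Assumption 1.2 if and only if $\theta>1-2/d$.*

### 1.4 Strategy of proof

**Step 1 — Regularity** Every solution has a Hölder-continuous, strictly positive density $\rho$. Hence a velocity field of the noise can move $\rho$ in nearly any prescribed direction.

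**Step 2 — Coupling** We compare $\rho$ with the solution $\tilde\rho$ of a Lipschitz equation, driven by a slightly rotated copy of $W$. Let $Y=\rho-\tilde\rho$ and $r=\|Y\|_{-1}$. The rotation adds approximately $\varepsilon r^{-\lambda}Y\,\mathrm dB^0$ to $\mathrm dY$, for a scalar Brownian motion $B^0$. This is possible if $\lambda<1/(1+s)$. For a concave function of $r$, the resulting Itô term dominates the Hölder drift if $\lambda>(1-\theta)/(2-\theta)$. The two requirements are compatible exactly when $s(1-\theta)<1$.

**Step 3 — A cascade** At frequency $N$, the noise causes fluctuations of size $N^{-s}$, while a drift of size $a$ causes a response of size $a/N$. If $s(1-\theta)>1$, a Hölder drift can detect the response at one frequency and use it to switch on a lower one. The state of the switches is then decided at infinite frequency, and both states give solutions.

## 2 UNIFORM REGULARITY ESTIMATES

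### 2.1 The linear equation

We call progressive random fields $(b,A,\Sigma)$ *admissible* if $A$ is symmetric, $A\ge\kappa I$, and $\|b\|_\infty$, $\|A\|_{\mathbf C^\alpha}$ and $\|\Sigma\|_{\mathbf C^\alpha(\ell^2)}$ are bounded by a deterministic constant. The coefficients of (1.4), evaluated along any solution, are admissible. We study

$$\mathrm df=\mathscr Lf\,\mathrm dt+\mathscr Gf\,\mathrm d\mathbf Z\tag{2.1}$$

in the triple $\mathbb L^2\subset\mathsf H^{-1}\subset\mathsf H^{-2}$. Constants in this section depend on the coefficients only through $\kappa$ and the above bounds.

Let $R_j=\partial_jJ^{-1}$ and $w=J^{-1}f$. Then

$$J^{-1}\mathscr Lf=\partial_i(a^{ij}\partial_jw)+\partial_i[R_j,a^{ij}]f-R_j(b^jf),\qquad J^{-1}\mathscr Gf=-\Sigma^{\mathsf T}\nabla w-[R_j,\Sigma^j]f.\tag{2.2}$$

**Lemma 2.1** | *Let $0\le\gamma<\alpha$, $1<p<\infty$ and $\eta>0$. Uniformly over $g$ in a bounded subset of $\mathbf C^\alpha$ or $\mathbf C^\alpha(\ell^2)$,*

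$$\|[R_j,g]f\|_{\mathsf H^\gamma_p}\le\eta\|f\|_{\mathsf H^\gamma_p}+c_\eta\|f\|_{\mathsf H^{\gamma-1}_p}.\tag{2.3}$$

*For admissible coefficients, $\|\mathscr Gf\|_{\rm HS}\le c\|f\|$ and*

$$2\langle\mathscr Lf,f\rangle_{-1}+\|\mathscr Gf\|_{\rm HS}^2\le-\frac\kappa2\|f\|^2+c\|f\|_{-1}^2.\tag{2.4}$$

**Proof** Fix $\alpha'\in(\gamma,\alpha)$. Write $g$ as a Fejér polynomial of a fixed large degree plus a remainder that is small in $\mathbf C^{\alpha'}$. The remainder is a small multiplier on $\mathsf H^\gamma_p$, where $R_j$ is bounded. Each $[R_j,e^{\mathrm il\cdot x}]$ is $e^{\mathrm il\cdot x}$ times a Fourier multiplier of order $-1$. This proves (2.3).

The bound for $\mathscr G$ follows from $\|\operatorname{div}F\|_{-1}\le\|F\|$. The principal terms in (2.2) contribute to the left-hand side of (2.4) the amount

$$-\int A\nabla w\cdot\nabla w\,\mathrm dx\le-\kappa\|f\|^2+\kappa\|f\|_{-1}^2.$$

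The drift contributes at most $c\|f\|\|f\|_{-1}$. The commutators are absorbed by (2.3) with $\gamma=0$ and $p=2$. □

### 2.2 Regularity and positivity

Set $\alpha_0=\alpha/4$ and fix $p>4(d+2)/\alpha$. Part 2) below is a version of the emergence of regularity in [5].

**Proposition 2.2** | *Let the coefficients be admissible, and impose Assumption 1.1.*

*1) From any stopping time and any square-integrable initial value in $\mathsf H^{-1}$, (2.1) has a unique variational solution. It preserves mass and nonnegativity.*

*2) Every $\mathbf M_1^+$-valued solution of (2.1) starting from $\nu$ equals the variational solution $\rho$.*

*3) The paths of $\rho$ are continuous in $\mathbf C^{\alpha_0}$, with $\mathbf E\sup_t\|\rho_t\|^p_{\mathbf C^{\alpha_0}}\le c$. Almost surely, $\min_{t,x}\rho_t(x)>0$.*

**Proof** **Step 1** Well-posedness follows from (2.4) and [17, Thm. 4.2.4]. Mass is preserved because (2.1) is in divergence form. For coefficients and data that are smooth in $x$, nonnegativity is the classical maximum principle; see [14, Thm. 5.12]. In general, mollify the initial value and $b$, $A$, $\Sigma$, and denote the resulting operators by $\mathscr L^k$, $\mathscr G^k$. By dominated convergence, $(\mathscr L^k-\mathscr L)f\to0$ in $\mathsf H^{-2}$ and $\|(\mathscr G^k-\mathscr G)f\|_{\rm HS}\to0$, both in mean square over time and $\omega$. So the solutions converge by (2.4) and Gronwall's lemma.

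**Step 2** Let $\mu$ be a measure-valued solution and $f=h_\delta*\mu$. Since $\mu\ge0$, we have pointwise

$$|h_\delta*(a\mu)-af|+|h_\delta*(\Sigma\mu)-\Sigma f|_{\ell^2}\le c\delta^\alpha f,\qquad|h_\delta*(b\mu)-bf|\le cf.$$

By (2.4), the drift of $\|f\|_{-1}^2$ is therefore at most $(c\delta^\alpha-\kappa/4)\|f\|^2+c\|f\|_{-1}^2$. Thus $\mathbf E\int_0^T\|f_t\|^2\,\mathrm dt$ stays bounded as $\delta\to0$. So $\mu$ is a variational solution, which gives 2).

**Step 3** Take $\gamma=\alpha/2$. By (2.2), (2.3), the bound $\|R_j(b^jf)\|_{\mathsf H^{\gamma-1}_p}\le c\|f\|_{\mathbb L^p}$ and interpolation, Theorem A.1 applies to $J^{-1}\rho$. The embeddings $\mathbf C^\alpha\subset\mathsf B^{\gamma-2/p}_{p,p}\subset\mathbf C^{\alpha_0}$ give the continuity and the moment bound in 3).

**Step 4** For positivity we use a stopping argument in the style of Mueller [19]. Let $\tau$ be a stopping time, and let $f$ solve (2.1) with $f_\tau=1$. Then $f-1$ solves (2.1) with the additional terms $\mathscr L1\,\mathrm dt+\mathscr G1\,\mathrm d\mathbf Z$. Here $J^{-1}\mathscr L1$ is bounded in $\mathsf H_p^{\gamma-1}$, and $J^{-1}\mathscr G1$ is bounded in $\mathsf H^\gamma_p(\ell^2)$. Multiply these terms by $\mathbf 1_E\mathbf 1_{(\tau,\tau+h]}$ with $E\in\mathcal F_\tau$. Theorem A.1 then gives, on $\{\tau\le T\}$,

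$$\mathbf E\Big[\sup_{\tau\le t\le(\tau+h)\wedge T}\|f_t-1\|_\infty^p\,\Big|\,\mathcal F_\tau\Big]\le ch.$$

Fix $h>0$ with $2^pch\le1/2$. Let $\tau_j$ be the first time at which $\min\rho_t\le2^{-j}\min\nu$, with $\inf\emptyset=\infty$. By 1), we have $\rho\ge(\min\rho_{\tau_j})f$ after $\tau=\tau_j$. Hence $\tau_{j+1}>\tau_j+h$ with conditional probability at least $1/2$ on $\{\tau_j\le T\}$. It follows that $\mathbf Ee^{-\tau_j}\le((1+e^{-h})/2)^j\to0$. □

### 2.3 Two tightness results

**Lemma 2.3** | *Impose Assumptions 1.1 and 1.3, and let $b$ be bounded and Borel.*

*1) If each $b_t$ is continuous in $(x,\mu)$, then $(\mathbf P^{n,0})_n$ is tight, and its cluster points solve $\mathrm{MP}(b)$.*

*2) Let $\mathbf P^k$ solve $\mathrm{MP}(b^k)$ for uniformly bounded drifts $b^k$. Suppose that $b^k_t(\cdot,\rho_k)\to b_t(\cdot,\rho)$ in $\mathbb L^2$ whenever continuous densities $\rho_k$ converge uniformly to $\rho$. Then $(\mathbf P^k)_k$ is tight, and its cluster points solve $\mathrm{MP}(b)$.*

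**Proof** In both cases, each $\Lambda[\phi]$ has uniformly bounded characteristics. Since $\mathbf M_1^+$ is compact, this gives tightness in $\Omega$.

In 1), Itô's formula shows that (1.3) is a martingale whose quadratic variation is the required one up to $O(1/n)$. The process (1.3) and the required quadratic variation are bounded continuous functions on $\Omega$. So the martingale identities pass to the limit.

In 2), the narrow and uniform topologies agree on each ball of $\mathbf C^{\alpha_0}$. Proposition 2.2 therefore gives tightness of the densities in $\mathbf C([0,T]\times\mathbb T^d)$. Along a Skorohod representation in this space, (1.3) and its quadratic variation converge boundedly and almost surely. □

## 3 UNIQUENESS

Throughout this section, we impose the hypotheses of Theorem 1.4 and fix two weak solutions of (1.4).

### 3.1 Lipschitz approximations

**Lemma 3.1** | *There are numbers $\eta_n\downarrow0$ and coefficients $(b^n,A^n,\bar\sigma^n)$ on $[0,T]\times\mathbb T^d\times\mathsf H^{-1}$ with the following properties.*

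*1) They are Lipschitz in the last variable, uniformly in $(t,x)$. The Lipschitz constant $L_n$ of $b^n$ satisfies $L_n\eta_n\to0$.*

*2) Uniformly in $n$, they satisfy the admissibility bounds. On probability densities in $\mathbb L^2$, they satisfy (1.2) and the $\beta$-Hölder bound in $\mathsf d_{\mathbb W_1}$, again uniformly in $n$.*

*3) We have $|A^n-A|+|\bar\sigma^n-\bar\sigma|\le\eta_n$ on these densities. For both solutions, $\Delta_n(t):=\|b^n_t(\cdot,\Lambda_t)-b_t(\cdot,\Lambda_t)\|$ satisfies $\mathbf E\int_0^T\Delta_n\,\mathrm dt\to0$.*

**Proof** Let $F_N$ be the Fejér kernel, and let $\pi$ be the $\mathbb L^2$-projection onto the finite-dimensional compact convex set $F_N*\mathbf M_1^+$. Let $\xi$ be a random trigonometric polynomial of the same degree, with integral zero and $\|\xi\|_\infty\le1/2$. Choose its law to have a smooth density on the space of polynomials of this degree with integral zero. Set

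$$\Pi_Nu=(1-N^{-1})\,\pi(F_N*u)+N^{-1}(1+\xi).$$

For $g\in\{b,A,\bar\sigma\}$, let $g^{(N)}_t(x,u)$ be the average of $g_t(x,\Pi_Nu)$ over $\xi$. This is a finite-dimensional convolution with a smooth kernel, so it is Lipschitz in $u$. On probability densities, $\Pi_N$ increases neither the $\mathbb L^2$-distance nor $\mathsf d_{\mathbb W_1}$, which gives 2).

As $N\to\infty$, we have $\mathsf d_{\mathbb W_1}(\Pi_N\rho,\rho)\to0$ uniformly in $\rho$, and $\|\Pi_N\rho-\rho\|\to0$ for each $\rho$. So $A^{(N)}$ and $\bar\sigma^{(N)}$ converge uniformly. If $\theta>0$, we can take $b^n=b^{(n)}$.

If $\theta=0$, we instead use Lipschitz functions of $t$, $x$ and finitely many Fourier coefficients of the measure. These are dense in $\mathbb L^2$ of any finite measure on $[0,T]\times\mathbb T^d\times\mathbf M_1^+$. Apply this to the sum of the measures $\mathrm dt\,\mathrm dx\,\mathrm{Law}(\Lambda_t)$ for the two solutions, and truncate at $\|b\|_\infty$.

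Finally, choose $\eta_n$ as in 1), and then $A^n$ and $\bar\sigma^n$ as in 3). □

Let $\mathscr L^n$ and $\mathscr G^n$ be the corresponding operators. By (2.4) and Theorem A.2, the equation

$$\mathrm d\tilde\rho=\mathscr L^n(\tilde\rho)\tilde\rho\,\mathrm dt+\mathscr G^n(\tilde\rho)\tilde\rho\,\mathrm d\tilde{\mathbf Z},\qquad\tilde\rho_0=\nu,\tag{3.1}$$

is well posed. Its solution is a probability density by Proposition 2.2. Let $\mathbf Q^n$ be the unique law of $(\tilde\rho,\tilde{\mathbf Z})$. We show that $\mathbf Q^n$ converges to the joint law of each of the two solutions.

### 3.2 The coupling

Set $\vartheta=\min\{\beta,1/(2-\theta)\}$. By (1.5), $\vartheta>s/(s+1)$. We can therefore choose $\lambda\in(1-\vartheta,1/(1+s))$, and then $\iota\in(0,1)$ with

$$\lambda+s(\lambda+\iota)+\iota\le1,\qquad\iota\le\alpha_0\lambda,\qquad2-2\lambda+\iota<2\vartheta.\tag{3.2}$$

Let $\rho$ be the density of one of the two solutions, and adjoin an independent scalar Brownian motion $B^0$. For $M>1$, let

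$$\tau_M=T\wedge\inf\{t:\|\rho_t\|_{\mathbf C^{\alpha_0}}\ge M\text{ or }\min\rho_t\le1/M\}.$$

By Proposition 2.2, $\mathbf P[\tau_M<T]\to0$ as $M\to\infty$. From now on, constants may depend on $M$, but not on $n$. They also do not depend on the number $r_0\in(0,1/2)$, which we choose small below, independently of $n$.

For large $n$, take a Lipschitz function $\psi_n:[0,\infty)\to[0,1]$ which equals $1$ on $[2\eta_n,r_0]$ and vanishes outside $[\eta_n,2r_0]$. For $u\in\mathsf H^{-1}$, set

$$Y=\rho_t-u,\qquad r=\|Y\|_{-1},\qquad v=\nabla(-\Delta)^{-1}\big(Y-\hat Y(0)\big),\qquad m=\psi_n(r)r^{-\lambda},\qquad\ell=r^{\lambda+\iota},$$

and define the vector field

$$g=g_t(u):=\mathbf 1_{\{t<\tau_M\}}\,m\,e^{\ell^2\Delta}(v/\rho_t).$$

Since $\|v\|\le\sqrt2\,r$, the Sobolev embedding and (3.2) give

$$\|g\|_\infty+\|g\|_{\mathsf H^s}\le c\,m\,\ell^{-s}r\le c\,\psi_n(r)\,r^\iota.\tag{3.3}$$

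In particular, $\|g\|_{\mathsf H^s}\le1/2$ if $r_0$ is small. For fixed $n$, the map $u\mapsto g_t(u)$ is Lipschitz from $\mathsf H^{-1}$ to $\mathsf H^s$, uniformly in $(t,\omega)$.

View $W$ as a cylindrical Brownian motion on $\mathsf H^s$, and set

$$\mathrm d\tilde W=\mathrm dW-g\big(\mathrm dB^0+c_g\langle g,\mathrm dW\rangle_{\mathsf H^s}\big),\qquad c_g=\Big(1+\sqrt{1-\|g\|_{\mathsf H^s}^2}\Big)^{-1}\le1.\tag{3.4}$$

The choice of $c_g$ ensures that

$$(I-c_g\,g\otimes g)^2+g\otimes g=I.\tag{3.5}$$

Insert $\tilde{\mathbf Z}=(Z,\tilde W)$ with $g=g_t(\tilde\rho_t)$ into (3.1). This gives an equation for $\tilde\rho$ driven by $(\mathbf Z,B^0)$. By (3.5), the Hilbert–Schmidt norm of the noise coefficient is unchanged, so Theorem A.2 provides a solution. By (3.5) and Lévy's characterization, $\tilde{\mathbf Z}$ is a cylindrical Brownian motion. Hence $(\tilde\rho,\tilde{\mathbf Z})$ has law $\mathbf Q^n$.

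From now on, $Y$, $r$, $v$, $m$, $\ell$ and $g$ are evaluated at $u=\tilde\rho_t$. Both densities have mass one, so $-\operatorname{div}v=Y$ and $\|\nabla v\|=\|Y\|$. Moreover,

$$\mathrm dY=D\,\mathrm dt+N\,\mathrm d\mathbf Z+\xi\big(\mathrm dB^0+c_g\langle g,\mathrm dW\rangle_{\mathsf H^s}\big),\tag{3.6}$$

where

$$D=\mathscr L(\rho)\rho-\mathscr L^n(\tilde\rho)\tilde\rho,\qquad N=\mathscr G(\rho)\rho-\mathscr G^n(\tilde\rho)\tilde\rho,\qquad\xi=-\varepsilon\operatorname{div}(\tilde\rho g).$$

### 3.3 Estimates for the difference

**Lemma 3.2** | *There is $\varpi>0$ such that, for $t<\tau_M$ and $r\le1$,*

$$2\langle D,Y\rangle_{-1}+(1+\varpi)\|N\|_{\rm HS}^2\le-\frac\kappa4\|Y\|^2+c(r^{2\beta}+\eta_n^2)+cr\big(\Delta_n+\min\{\|Y\|^\theta,L_nr\}\big).$$

**Proof** Write $D=\mathscr L^n(\tilde\rho)Y+D'$ and $N=\mathscr G^n(\tilde\rho)Y+N'$. The remainders contain differences of coefficients multiplied by $\rho\le M$. Since $\mathsf d_{\mathbb W_1}(\rho,\tilde\rho)\le cr$, Lemma 3.1 gives $\|N'\|_{\rm HS}\le c(r^\beta+\eta_n)$ and

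$$\langle D',Y\rangle_{-1}\le c(r^\beta+\eta_n)\|Y\|+cr\big(\Delta_n+\min\{\|Y\|^\theta,L_nr\}\big).$$

Now use (2.4), the bound $\|\mathscr G^n(\tilde\rho)Y\|_{\rm HS}\le c\|Y\|$ and Young's inequality, with $\varpi$ small. □

The next lemma shows that the additional noise is almost parallel to $Y$. Set $\Gamma=\varepsilon mr$.

**Lemma 3.3** | *For $t<\tau_M$, we have $\|\xi-\varepsilon mY\|_{-1}\le cr^\iota(\|Y\|+\Gamma)$.*

**Proof** We may assume $r\le 2r_0$, since otherwise the left-hand side vanishes. From $\tilde\rho=\rho-Y$ and $Y=-\operatorname{div}v$, we get

$$\xi-\varepsilon mY=-\varepsilon m\operatorname{div}\big(\rho\,e^{\ell^2\Delta}(v/\rho)-v\big)+\varepsilon\operatorname{div}(Yg).$$

We have $\|e^{\ell^2\Delta}v-v\|\le\ell\|Y\|$. Since $|\rho(x)/\rho(y)-1|\le M^2|x-y|^{\alpha_0}$, Young's convolution inequality also gives

$$\|\rho\,e^{\ell^2\Delta}(v/\rho)-e^{\ell^2\Delta}v\|\le c\ell^{\alpha_0}r.$$

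Therefore

$$\|\xi-\varepsilon mY\|_{-1}\le c\big(m\ell\|Y\|+\ell^{\alpha_0}\Gamma+\|g\|_\infty\|Y\|\big).$$

Each of $m\ell$, $\ell^{\alpha_0}$ and $\|g\|_\infty$ is at most $cr^\iota$, by (3.2) and (3.3). □

### 3.4 Proof of Theorems 1.4 and 1.5

**Proof of Theorem 1.4** **Step 1** Define a concave function $F$ on $[0,\infty)$ by $F(0)=0$ and

$$F'(r^2)=\frac{\exp(-(r\vee\eta_n)^\iota)}{2(r\vee\eta_n)}.$$

Its derivative is Lipschitz, so Itô's formula applies to it. Let $\mathcal N=(N+c_g\,\xi\otimes g,\ \xi)$ be the full noise coefficient in (3.6). By Itô's formula for $\|Y\|_{-1}^2$, see [17, Thm. 4.2.5], the process $F(r^2)$ is a local martingale plus $\int F'(r^2)\,\mathcal I\,\mathrm dt$, where

$$\mathcal I=2\langle D,Y\rangle_{-1}+\|\mathcal N\|_{\rm HS}^2-\mathbf 1_{\{r>\eta_n\}}(1+\iota r^\iota)\frac{|\mathcal N^*Y|^2}{r^2}.$$

**Step 2** Let $t<\tau_M$ and $\eta_n<r\le r_0$, and put $E=\|\xi-\varepsilon mY\|_{-1}$. We have $|\mathcal N^*Y|^2\ge\langle\xi,Y\rangle_{-1}^2$. Decomposing $\xi$ along $Y$ and its orthogonal complement gives

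$$\|\xi\|_{-1}^2-\frac{\langle\xi,Y\rangle_{-1}^2}{r^2}\le E^2,\qquad\frac{\langle\xi,Y\rangle_{-1}^2}{r^2}\ge\frac{\Gamma^2}2-E^2.$$

By (3.3), we also have

$$\|N+c_g\,\xi\otimes g\|_{\rm HS}^2\le(1+\varpi)\|N\|_{\rm HS}^2+cr^{2\iota}(\Gamma^2+E^2).$$

Together with Lemma 3.3, these bounds yield

$$\mathcal I\le2\langle D,Y\rangle_{-1}+(1+\varpi)\|N\|_{\rm HS}^2+cr^{2\iota}\big(\|Y\|^2+\Gamma^2\big)-\frac\iota2r^\iota\Gamma^2.$$

This also holds for $r\le\eta_n$, where $\xi=0$ and $\Gamma=0$. For small $r_0$, Lemma 3.2 now gives

$$\mathcal I\le-\frac\kappa8\|Y\|^2-\frac\iota4r^\iota\Gamma^2+c(r^{2\beta}+\eta_n^2)+cr\big(\Delta_n+\min\{\|Y\|^\theta,L_nr\}\big).\tag{3.7}$$

**Step 3** Suppose that $2\eta_n\le r\le r_0$, so that $\Gamma=\varepsilon r^{1-\lambda}$. By Young's inequality, $cr\|Y\|^\theta\le\frac\kappa8\|Y\|^2+cr^{2/(2-\theta)}$. Hence

$$\mathcal I\le cr^{2\vartheta}-\frac{\iota\varepsilon^2}4r^{2-2\lambda+\iota}+cr\Delta_n\le cr\Delta_n,$$

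where the last step uses (3.2) and fixes $r_0$.

If $r\le2\eta_n$, then (3.7) gives $\mathcal I\le c(\eta_n^{2\beta}+L_n\eta_n^2+r\Delta_n)$. In both cases,

$$F'(r^2)\,\mathcal I\le c\big(\Delta_n+\eta_n^{2\beta-1}+L_n\eta_n\big).\tag{3.8}$$

**Step 4** Fix $x\in(0,r_0]$. For large $n$, we have $F(x^2)\ge x/(2e)$. Stop at the minimum of $\tau_M$ and the first time that $r$ reaches $x$. Since $r$ starts at zero, localization and (3.8) give

$$\mathbf P\Big[\sup_{t\le\tau_M}\|\rho_t-\tilde\rho_t\|_{-1}\ge x\Big]\le\frac cx\Big(\mathbf E\int_0^T\Delta_n\,\mathrm dt+\eta_n^{2\beta-1}+L_n\eta_n\Big).$$

The right-hand side tends to zero by Lemma 3.1 and $\beta>1/2$. By (3.3) and (3.4), each coordinate of $\tilde W-W$ then also tends to zero uniformly in probability.

For bounded and uniformly continuous $\Phi$ on $\mathbf C([0,T];\mathsf H^{-1}\times\mathbb R^{\mathbb N})$, we obtain

$$\limsup_{n\to\infty}\big|\mathbf Q^n[\Phi]-\mathbf E\,\Phi(\rho,\mathbf Z)\big|\le2\|\Phi\|_\infty\,\mathbf P[\tau_M<T].$$

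The laws $\mathbf Q^n$ do not depend on $M$. Letting $M\to\infty$ shows that $\mathbf Q^n\to\mathrm{Law}(\rho,\mathbf Z)$. The same sequence serves for both solutions, so their laws agree. □

**Proof of Theorem 1.5** By (C), each $b^\delta_t$ is continuous in $(x,\mu)$. Moreover, $b^\delta$ satisfies Assumption 1.2. By Lemma 2.3, part 1), and Theorem 1.4, $\mathbf P^{n,\delta}$ converges to the unique solution $\mathbf P^\delta$ of $\mathrm{MP}(b^\delta)$. The same argument applies with $\delta=0$ if each $b_t$ is continuous.

For any $\delta_k\to0$, (C) shows that the drifts $b^{\delta_k}$ satisfy the hypothesis of Lemma 2.3, part 2). So $(\mathbf P^{\delta_k})_k$ is tight and its cluster points solve $\mathrm{MP}(b)$. By Theorem 1.4, there is only one. □

## 4 NON-UNIQUENESS

We now prove Theorem 1.6. Its hypothesis implies $s>1$. Write $\bar q=\sum_lq_l$.

### 4.1 Construction of the drift

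Let $w(k)=(1+|k|/R)^{-2s}$ on $\mathbb Z^d$. For large $R\ge1$, we claim that

$$q*w\le(\bar q+\tfrac14)\,w.\tag{4.1}$$

Indeed, $w(k-l)\le(1+|l|/R)^{2s}w(k)$ for all $l$. If $|l|\le(R+|k|)/2$, then also $w(k-l)\le4^sw(k)$. For the other $l$, we have $q_l\le cR^{-2s}w(k)$. Since $\sum_kw(k)\le cR^d$,

$$\frac{(q*w)(k)}{w(k)}\le\sum_lq_l\min\{4^s,(1+|l|/R)^{2s}\}+cR^{d-2s}.$$

The right-hand side tends to $\bar q$ as $R\to\infty$. We fix $R$ satisfying (4.1).

Since $s\theta<s-1$, we can choose $\gamma\in(0,1/4)$ so small that

$$(1+\gamma)s\theta<s-1-2\gamma^2,\qquad(1+\gamma)(s-1-2\gamma^2)\ge s-1.\tag{4.2}$$

For a large integer $N_1$, define frequencies, detection levels and amplitudes by

$$N_{j+1}=\lceil N_j^{1+\gamma}\rceil,\qquad\zeta_j=N_j^{-s+\gamma^2},\qquad a_j=N_j^{1+\gamma^4}\zeta_j.$$

All constants below are independent of $j$ and of large $N_1$. By (4.2),

$$\sum_ja_j\le1,\qquad\sum_ja_j\zeta_{j+1}^{-\theta}<\infty,\qquad\sum_{i>j}a_i\le cN_j^{1-s},\qquad\sum_{i<j}a_iN_i^s\le cN_1^{-\gamma/4}N_j.\tag{4.3}$$

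Let $\mathbf e$ be the first unit vector and $n_j=N_j\mathbf e$. We measure the activity near frequency $n_j$ by the norm

$$D_j(f)=\Big(\sum_kw(k-n_j)|\hat f(k)|^2\Big)^{1/2}.$$

It is narrowly continuous on $\mathbf M_1^+$ and satisfies

$$D_j(f)\le c\|f\|_{\rm TV},\qquad D_j(e^{\mathrm il\cdot x}f)\le(1+|l|)^sD_j(f).\tag{4.4}$$

With $\chi(y)=\min\{(y-1)^+,1\}$, define

$$\varphi_j(\mu)=\chi\big(D_{j+1}(\mu)/\zeta_{j+1}\big)\quad(j\ge0),\qquad b(x,\mu)=\mathbf e\sum_{j\ge1}a_j\varphi_j(\mu)\sin(N_jx_1).$$

This drift is continuous. It satisfies (1.6) by (4.3), because

$$|\varphi_j(\mu)-\varphi_j(\mu')|\le\min\{1,c\zeta_{j+1}^{-1}\|\mu-\mu'\|_{\rm TV}\}.$$

For $m\ge1$ and $i\in\{0,1\}$, let $b^{m,i}$ be obtained by replacing $\varphi_m$ with the constant $i$, and $\varphi_j$ with $0$ for $j>m$. Then $b^{m,i}\to b$ uniformly as $m\to\infty$. By Lemma 2.3, each $\mathrm{MP}(b^{m,i})$ has a solution $\mathbf P^{m,i}$, and both sequences $(\mathbf P^{m,i})_m$ have cluster points solving $\mathrm{MP}(b)$.

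### 4.2 Transmission between frequencies

The next lemma says that each switch almost always copies the one above it.

**Lemma 4.1** | *Work under $\mathbf P^{m,i}$, with $\varphi_m\equiv i$. There are $c_1,c_2,\gamma_0>0$, independent of $m$, $i$, $j$ and large $N_1$, such that for $1\le j\le m$,*

$$\mathbf E\int_0^T\varphi_{j-1}\,\mathrm dt\le c_1N_j^{-2\gamma^2}+c_1N_j^{2\gamma^4}\,\mathbf E\int_0^T\varphi_j\,\mathrm dt,\tag{4.5}$$

$$\mathbf E\int_0^T(T-t)\,\varphi_j(1-\varphi_{j-1})\,\mathrm dt\le c_2N_j^{-\gamma_0}.\tag{4.6}$$

**Proof** We write $b$ for $b^{m,i}$ and drop the index $j$ from $N$, $n$, $a$, $\zeta$, $\varphi$ and $D$. Let $\rho$ be the density of $\Lambda$, and abbreviate $D=D(\rho)$. By Proposition 2.2,

$$\mathbf E\|\rho_t\|^2\le c,\qquad\mathbf E|\hat\rho_t(2n)|\le cN^{-\alpha_0}.\tag{4.7}$$

Let $b'$ be $b$ without its $j$-th term. By (4.3) and (4.4),

$$D(b'\rho)\le cN_1^{-\gamma/4}ND+cN^{1-s},\qquad D(b\rho)\le D(b'\rho)+ca\varphi.\tag{4.8}$$

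By (1.1), the Fourier coefficients satisfy

$$\mathrm d\hat\rho(k)=-\Big(\frac{1+\bar q}2|k|^2\hat\rho(k)+\mathrm ik\cdot\widehat{b\rho}(k)\Big)\mathrm dt+\mathrm dM_k,\qquad\mathrm d\langle M_k,\overline{M_k}\rangle=|k|^2(q*|\hat\rho|^2)(k)\,\mathrm dt.\tag{4.9}$$

**Step 1** Set $y_k=\mathbf E\int_0^T|\hat\rho_t(k)|^2\,\mathrm dt$, so that $y_0=T$. For $k\ne0$, we have $\hat\rho_0(k)=0$. Itô's formula and Young's inequality give

$$(\bar q+\tfrac12)y_k\le(q*y)(k)+2|k|^{-2}\,\mathbf E\int_0^T|\widehat{b\rho}(k)|^2\,\mathrm dt.$$

Multiply by $w(k-n)$, sum over $k$ and use (4.1). For $|k|<N/2$, we have $w(k-n)\le cN^{-2s}$. So by (4.7), the term $k=0$ and the drift terms with $|k|<N/2$ contribute at most $cN^{-2s}$. Thus

$$\mathbf E\int_0^TD^2\,\mathrm dt\le cN^{-2s}+cN^{-2}\,\mathbf E\int_0^TD(b\rho)^2\,\mathrm dt.$$

Insert (4.8). For large $N_1$, the term containing $D^2$ can be absorbed, and we get

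$$\mathbf E\int_0^TD^2\,\mathrm dt\le cN^{-2s}+c(a/N)^2\,\mathbf E\int_0^T\varphi\,\mathrm dt.\tag{4.10}$$

Since $\varphi_{j-1}\le D^2/\zeta^2$, this proves (4.5).

**Step 2** Define

$$U=-\rho[\cos(Nx_1)],\qquad P=(\zeta^2+D^2)^{1/2},\qquad\Theta=N^2P^2+N^{2-2s}\|\rho\|^2.$$

Note that $|U|\le D\le P$. For $|k|>2N$, we have $w(k-n)|k|^2\le cN^{2-2s}$. Splitting the sum at $|k|=2N$ and using (4.1) gives

$$\sum_kw(k-n)|k|^2\big(|\hat\rho(k)|^2+(q*|\hat\rho|^2)(k)\big)\le c\Theta.$$

Hence the equations for $|\hat\rho(k)|^2$ can be summed, and $D^2$ is a semimartingale. From (4.8), (4.9), $N^{-s}\le\zeta$ and the Cauchy–Schwarz inequality, we obtain:

- The drift of $D^2$ is bounded in absolute value by $c(\Theta+Na\varphi P+aN^{1-s}\|\rho\|)$.
- The quadratic variations satisfy $\mathrm d\langle U\rangle\le c\Theta\,\mathrm dt$ and $\mathrm d\langle D^2\rangle\le cP^2\Theta\,\mathrm dt$.
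- The drift of $U$ is at least $\frac12Na\varphi(1-|\hat\rho(2n)|)-cN^2P$.

For the last point, note that the $j$-th term of $b$ contributes $Na\varphi\,\rho[\sin^2(Nx_1)]$, while $b'$ contributes at most $ND(b'\rho)\le cN^2P$ in absolute value.

Apply Itô's formula to $G=UP^{-\eta}$ with $\eta\in(0,1)$. The second-order terms are bounded by $cP^{-1-\eta}\Theta$. So the drift of $G$ is at least

$$\big(\tfrac12-c\eta\big)Na\varphi P^{-\eta}-cN^2\big(P^{1-\eta}+\zeta^{1-\eta}\|\rho\|^2\big)-cNa\zeta^{-\eta}\big(|\hat\rho(2n)|+N^{-\gamma^2}\|\rho\|\big),$$

with $c$ independent of $\eta$. Fix $\eta$ with $c\eta\le1/4$.

Since $G_0=0$, the expected integral of the drift against $(T-t)\,\mathrm dt$ equals $\mathbf E\int_0^TG_t\,\mathrm dt$. By (4.10) and $\zeta\le a/N$,

$$\mathbf E\int_0^TG_t\,\mathrm dt\le\mathbf E\int_0^TP^{1-\eta}\,\mathrm dt\le c(a/N)^{1-\eta}.$$

Multiply by $\zeta^\eta/(Na)$, and use (4.7) and $N\zeta/a=N^{-\gamma^4}$. This gives

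$$\mathbf E\int_0^T(T-t)\,\varphi\,(\zeta/P)^\eta\,\mathrm dt\le c\big(N^{-\eta\gamma^4}+N^{-\alpha_0}+N^{-\gamma^2}\big).$$

On $\{\varphi_{j-1}<1\}$, we have $P\le\sqrt5\,\zeta$. This proves (4.6). □

### 4.3 Proof of Theorem 1.6

Consider the bounded continuous function $\Phi=\int_0^T(T-t)\varphi_0(\Lambda_t)\,\mathrm dt$ on $\Omega$.

Under $\mathbf P^{m,0}$, we have $\varphi_m=0$. Take $N_1$ so large that $2c_1N_1^{2\gamma^4-2\gamma^3}\le1$. Since $N_{j+1}\ge N_j^{1+\gamma}$, backward induction in (4.5) gives $\mathbf E\int_0^T\varphi_{j-1}\,\mathrm dt\le2c_1N_j^{-2\gamma^2}$ for all $1\le j\le m$. Hence

$$\mathbf E^{m,0}[\Phi]\le2c_1TN_1^{-2\gamma^2}.$$

Under $\mathbf P^{m,1}$, we have $\varphi_m=1$. Summing the inequalities $\varphi_j-\varphi_{j-1}\le\varphi_j(1-\varphi_{j-1})$ and using (4.6) gives

$$\mathbf E^{m,1}[\Phi]\ge\frac{T^2}2-c_2\sum_{j\ge1}N_j^{-\gamma_0}.$$

For large $N_1$ and all $m$, the first expectation is at most $T^2/8$ and the second is at least $3T^2/8$. The cluster points of the two sequences are therefore distinct solutions of $\mathrm{MP}(b)$. □

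**Remark 4.2** | This proof applies to every covariance of the form (1.1) with $0\le q_l=q_{-l}\le c(1+|l|)^{-2s}$. If $q$ has finite support, then $s$ can be taken arbitrarily large. In particular, with no common noise or with an additive one, uniqueness can fail for every $\theta<1$.

## 5 EXAMPLES

**Irregular kernels and local dependence on the density** Let $k\in\mathbb L^1(\mathbb T^d)$. Let $B_t(x,y,z)$ be bounded, Borel, and $\theta$-Hölder in $(y,z)$ uniformly in $(t,x)$, with $\theta>0$. Set

$$b_t(x,\rho)=B_t\big(x,(k*\rho)(x),\rho(x)\big),$$

using a jointly measurable version of the density, and let $b=0$ on measures without a density. Jensen's and Young's inequalities give (1.2). So Theorem 1.5 applies under (1.5).

**Discontinuous interactions** For $d=1$ and $1/2<s<1$, Theorem 1.4 covers every bounded Borel drift. This includes drifts that jump when a quantile, the maximum or the entropy of the density crosses a level.

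## 6 DISCUSSION AND CONCLUDING REMARKS

Among earlier results, [12] proves weak uniqueness for drifts that are Lipschitz in total variation, with diffusion coefficients that do not depend on the measure. Its authors suggest that this is sharp for finite-dimensional common noise. Remark 4.2 confirms this on the Hölder scale for the noises considered there.

The closest work is that of Marx [18], who restores uniqueness in dimension one under a trade-off between regularity of the drift in space and in the measure. In our setting no such trade-off is needed for $d=1$. Cardaliaguet and Jourdain [4] study additive common noise when the interaction is through a conditional expectation. Other regularizing noises for measure-valued dynamics are constructed by Delarue [9] and by Delarue and Hammersley [10]. We know of no earlier result for general Hölder dependence on the measure with drifts that are only measurable in space, and of no earlier sharp threshold in this setting.

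For SPDEs with additive noise, weak uniqueness with drifts outside the Cameron–Martin space is obtained through Kolmogorov equations by Priola [20] and by Bertacco, Orrieri and Scarpa [3]. The idea of proving weak uniqueness by coupling a solution to Lipschitz approximations comes from Kulik and Scheutzow [15], who add a drift to the noise. The use of a concave function of the distance comes from reflection couplings [16, 21, 11], which have infinite-dimensional versions in [24, 25]. What we add is the rotation (3.4), whose spatial scale follows the current distance and whose error is absorbed by the dissipation. The cascade in Section 4 is in the spirit of Tsirelson's example [23], with frequency in place of time.

### 6.1 Generalizations and limitations

One may add $K\mathsf d_{\mathbb W_1}(\rho,\rho')^{\theta'}$ to the right-hand side of (1.2), for $\theta'\in(0,1]$ with $\theta'>(s-1)/(s+1)$. This produces a term $cr^{1+\theta'}$ in Step 3 of the proof of Theorem 1.4, and it suffices to replace $\vartheta$ by $\min\{\vartheta,(1+\theta')/2\}$.

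The coupling uses a lower bound on the density. For this reason we treat neither $\mathbb R^d$ nor general initial laws. We also leave open the critical case $s(1-\theta)=1$, the optimal value of $\beta$, pathwise uniqueness, and existence without (C).

## A BACKGROUND

The first result is the stochastic maximal regularity theorem of Agresti and Veraar [1, Thms. 3.2 and 5.2], which builds on [14].

**Theorem A.1** | *Let $0<\gamma<\alpha$ and $2<p<\infty$. Let $A,\Sigma$ be admissible, with $a=\frac12(A+\Sigma\Sigma^{\mathsf T})$. Let $F_t,G_t$ be progressive linear operators such that, for every $\eta>0$ and a deterministic $c_\eta$,*

$$\|F_tw\|_{\mathsf H^{\gamma-1}_p}+\|G_tw\|_{\mathsf H^\gamma_p(\ell^2)}\le\eta\|w\|_{\mathsf H^{\gamma+1}_p}+c_\eta\|w\|_{\mathsf H^{\gamma-1}_p}.$$

*Write $\mathsf B$ for the Besov space $\mathsf B^{\gamma+1-2/p}_{p,p}$. For $w_0\in\mathsf B$ and progressive $f,g$ for which the right-hand side below is finite, the equation*

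$$\mathrm dw=\big(\partial_i(a^{ij}\partial_jw)+Fw+f\big)\,\mathrm dt+\big(-\Sigma^{\mathsf T}\nabla w+Gw+g\big)\,\mathrm d\mathbf Z$$

*has a unique solution in $\mathbb L^p(\mathrm dt\otimes\mathrm d\mathbf P;\mathsf H^{\gamma+1}_p)$. Its paths are continuous in $\mathsf B$, and*

$$\mathbf E\sup_{t\le T}\|w_t\|_{\mathsf B}^p\le c\|w_0\|_{\mathsf B}^p+c\,\mathbf E\int_0^T\big(\|f_t\|^p_{\mathsf H^{\gamma-1}_p}+\|g_t\|^p_{\mathsf H^\gamma_p(\ell^2)}\big)\,\mathrm dt.$$

The constant is uniform over coefficients with the same bounds. Otherwise, one could select at time zero, at random, from a sequence of equations with unbounded constants, and contradict the theorem.

The second result is a special case of [2, Thms. 3.3 and 3.4], combined with the Yamada–Watanabe theorem [17, App. E].

**Theorem A.2** | *Let $V\subset H\subset V^*$ be a triple of separable Hilbert spaces. For $u\in H$, let $\mathscr L_t(u):V\to V^*$ and $\mathscr G_t(u):V\to\mathrm{HS}(\ell^2;H)$ be progressive linear operators. Suppose that, uniformly in $(t,\omega)$, they are bounded and Lipschitz in $u$ in operator norm, and that*

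$$2\langle\mathscr L_t(u)f,f\rangle+\|\mathscr G_t(u)f\|^2_{\mathrm{HS}(\ell^2;H)}\le-c^{-1}\|f\|_V^2+c\|f\|_H^2.$$

*Then for each $u_0\in H$, the equation $\mathrm du=\mathscr L(u)u\,\mathrm dt+\mathscr G(u)u\,\mathrm d\mathbf Z$ has a pathwise unique solution, which is square-integrable in $\mathbf C([0,T];H)\cap\mathbb L^2([0,T];V)$. If the operators do not depend on $\omega$, the law of $(u,\mathbf Z)$ is unique.*

## REFERENCES

[1] A. Agresti and M. Veraar. Stochastic maximal $L^p(L^q)$-regularity for second order systems with periodic boundary conditions. *Ann. Inst. H. Poincaré Probab. Statist.* 60, 2024.

[2] A. Agresti and M. Veraar. The critical variational setting for stochastic evolution equations. *Probab. Theory Related Fields* 188, 2024.

[3] F. Bertacco, C. Orrieri and L. Scarpa. Weak uniqueness by noise for singular stochastic PDEs. *Trans. Amer. Math. Soc.*, 2025.

[4] P. Cardaliaguet and B. Jourdain. Regularization of a mean-field SDE by an additive common noise: The conditional expectation case. arXiv:2605.11785.

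[5] R. A. Crowell. Emergence of regularity for limit points of McKean–Vlasov particle systems. arXiv:2409.03459.

[6] R. A. Crowell. A new approach to stochastic McKean–Vlasov limits with low-regularity coefficients. arXiv:2504.11228.

[7] R. A. Crowell. Existence for low-regularity McKean–Vlasov dynamics via emergence of regularity. arXiv:2508.21250.

[8] G. Da Prato and J. Zabczyk. *Stochastic Equations in Infinite Dimensions*. Cambridge University Press, 1992.

[9] F. Delarue. Restoring uniqueness to mean-field games by randomizing the equilibria. *Stoch. PDE Anal. Comput.* 7, 2019.

[10] F. Delarue and W. Hammersley. Rearranged stochastic heat equation. *Probab. Theory Related Fields* 191, 2025.

[11] A. Eberle. Reflection couplings and contraction rates for diffusions. *Probab. Theory Related Fields* 166, 2016.

[12] W. Hammersley, D. Šiška and Ł. Szpruch. Weak existence and uniqueness for McKean–Vlasov SDEs with common noise. *Ann. Probab.* 49, 2021.

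[13] R. H. Kraichnan. Small-scale structure of a scalar field convected by turbulence. *Phys. Fluids* 11, 1968.

[14] N. V. Krylov. An analytic approach to SPDEs. In *Stochastic Partial Differential Equations: Six Perspectives*. AMS, 1999.

[15] A. Kulik and M. Scheutzow. Well-posedness, stability and sensitivities for stochastic delay equations: A generalized coupling approach. *Ann. Probab.* 48, 2020.

[16] T. Lindvall and L. C. G. Rogers. Coupling of multidimensional diffusions by reflection. *Ann. Probab.* 14, 1986.

[17] W. Liu and M. Röckner. *Stochastic Partial Differential Equations: An Introduction*. Springer, 2015.

[18] V. Marx. Infinite-dimensional regularization of McKean–Vlasov equation with a Wasserstein diffusion. *Ann. Inst. H. Poincaré Probab. Statist.* 57, 2021.

[19] C. Mueller. On the support of solutions to the heat equation with noise. *Stochastics Stochastics Rep.* 37, 1991.

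[20] E. Priola. An optimal regularity result for Kolmogorov equations and weak uniqueness for some critical SPDEs. *Ann. Probab.* 49, 2021.

[21] E. Priola and F.-Y. Wang. Gradient estimates for diffusion semigroups with singular coefficients. *J. Funct. Anal.* 236, 2006.

[22] D. W. Stroock and S. R. S. Varadhan. *Multidimensional Diffusion Processes*. Springer, 1979.

[23] B. S. Tsirelson. An example of a stochastic differential equation having no strong solution. *Theory Probab. Appl.* 20, 1975.

[24] F.-Y. Wang. Asymptotic couplings by reflection and applications for nonlinear monotone SPDEs. *Nonlinear Anal.* 117, 2015.

[25] R. Zimmer. Explicit contraction rates for a class of degenerate and infinite-dimensional diffusions. *Stoch. PDE Anal. Comput.* 5, 2017.
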